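\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\para}{\par\medskip\noindent\refstepcounter{subsection}{\bf\thesubsection.} }
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Landau--Ginzburg models and Bessel functions]
{On Landau--Ginzburg models for Fano threefolds and Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Przyjalkowski's theorem on weak
Landau--Ginzburg models for Fano threefolds of genera $9$, $10$, and
$12$. All computations are done by hand.
\end{abstract}

\maketitle

Mirror Symmetry predicts that the Gromov--Witten invariants of a Fano
variety are encoded in the periods of a pencil of Calabi--Yau
varieties. For a threefold $V$ of Picard rank one this prediction is
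very concrete. One asks for a Laurent polynomial $f$ in three variables
with two properties. The constant terms of the powers of $f$ should
solve the regularized quantum differential equation of $V$, and a
general level surface of $f$ should be birational to a $K3$ surface.
Such an $f$ is called a weak Landau--Ginzburg model.
Przyjalkowski~\cite{Pr07} found models $f_{16}$, $f_{18}$, $f_{22}$ for
the threefolds $V_{16}$, $V_{18}$, $V_{22}$ of genera $9$, $10$, $12$.

His argument for the first property bounds the order and the degree of
the Picard--Fuchs operator by means of a semistable compactification,
and then compares initial terms of two series. For the second property
he examines the singularities along the base loci of three pencils of
quartics. These computations are not displayed in~\cite{Pr07}, and an
effective bound for the number of terms to compare is asked for
in~\cite{Pr13}. Differential equations of this kind can now be derived
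by computer (see~\cite{La16}). Gorodetsky identified the constant terms
for $f_{16}$ and $f_{18}$ with two sporadic Ap\'ery-like sequences
(\cite{Gor23}, Proposition~3.3). The equation for $f_{22}$ is tabulated
in~\cite{Fe20}, and is the starting point of~\cite{Ca26}. Calabi--Yau
compactifications are constructed in~\cite{Pr13} and~\cite{Pr17} by
successive blow-ups.

The proof below uses no Picard--Fuchs theory and locates no singular
points. We notice that each of the three polynomials differs from
$(\sum x_i)(\sum x_i^{-1})$ by one or two simple summands. The binomial
theorem then writes the constant terms as single sums of Taylor
coefficients of third or fourth powers of Bessel functions. The Leibniz
rule gives three-term relations between these coefficients, and summing
the relations with linear weights gives the required equations. The $K3$
property follows for all three polynomials at once from the fact that
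the origin is interior to the Newton polytope. As in~\cite{Pr07}, the
quantum differential operators of the threefolds are taken
from~\cite{Go07}.

\section{Definitions and conventions}

The ground field is $\CC$, and $\TT=(\CC^*)^3$ is the torus with
coordinates $x,y,z$. The coefficient of a monomial $m$ in a series $F$
is denoted by $[m]F$. \emph{The constant terms series} of a Laurent
polynomial $f$ is
$$
\Phi_f=\sum_{n\ge0}u_nt^n,\qquad u_n=[1]f^n.
$$
Terms of sequences with negative indices are zero. We put
$\partial=\frac{d}{dt}$, $D=t\partial$, and $\theta=s\frac{d}{ds}$.

A normal Gorenstein surface has \emph{canonical singularities} if local
generators of its dualizing sheaf are regular forms on a resolution.
Such singularities are Du Val; in particular, they are rational and
their minimal resolution is crepant (see~\cite{KM98}, Chapter~4).

\section{Weak Landau--Ginzburg models}

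\para\label{shifts}
The regularized quantum differential operator of a Fano threefold of
Picard rank one is \emph{of type $D3$} (see~\cite{Go07}, Section~2).
This means that it has the form
\begin{multline*}
L=D^3-t(2D+1)(aD^2+aD+b)+t^2(D+1)(cD^2+2cD+d)\\
-et^3(D+1)(D+2)(2D+3)+ht^4(D+1)(D+2)(D+3).
\end{multline*}
It annihilates exactly one power series with constant term $1$.
Comparing coefficients, one sees that $L$ annihilates $\sum u_nt^n$ if
and only if $\sum u_nt^n/n!$ is annihilated by
$$
t^4P(\partial)+\tfrac32t^3P'(\partial)+t^2Q(\partial)+t(\partial-b),
$$
where
$$
P(\lambda)=\lambda^4-2a\lambda^3+c\lambda^2-2e\lambda+h,\qquad
Q(\lambda)=7\lambda^2-(6a+2b)\lambda+d.
$$
The substitution of $\partial-\alpha$ for $\partial$ produces another
operator $L^\alpha$ of type $D3$, \emph{the shift} of $L$. It
corresponds to adding a scalar to the matrix of Gromov--Witten
invariants. Adding $\alpha$ to $f$ multiplies $\sum u_nt^n/n!$ by
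$e^{\alpha t}$, so $L\Phi_f=0$ is equivalent to
$L^\alpha\Phi_{f+\alpha}=0$.

\para\label{operators}
Up to a shift, the operators of $V_{16}$, $V_{18}$, and $V_{22}$ are
(see~\cite{Go07}, Sections~5 and~6)
\begin{align*}
L_{16}&=D^3-4t(2D+1)(3D^2+3D+1)+16t^2(D+1)^3,\\
L_{18}&=D^3-3t(2D+1)(3D^2+3D+1)-27t^2(D+1)^3,\\
L_{22}&=D^3-2t(2D+1)(5D^2+5D+2)+8t^2(D+1)(7D^2+14D+8)\\
&\qquad-22t^3(D+1)(D+2)(2D+3).
\end{align*}
For $V_{22}$ Golyshev uses the representative\footnote{In~\cite{Pr07}
the factor $17D^2+17D+6$ is misprinted as $17D^2+17D+16$. The solution
begins with $1+\frac{12}{5}t$; see~\cite{Go04}, 3.10.}
\begin{multline*}
D^3-\tfrac25t(2D+1)(17D^2+17D+6)-\tfrac{56}{25}t^2(D+1)(11D^2+22D+12)\\
-\tfrac{126}{125}t^3(D+1)(D+2)(2D+3)-\tfrac{1504}{625}t^4(D+1)(D+2)(D+3).
\end{multline*}
This is $L_{22}^{-8/5}$. Indeed, $L_{22}$ has
$P=\lambda^4-20\lambda^3+56\lambda^2-44\lambda$,
$Q=7\lambda^2-68\lambda+64$, and $b=4$, so that
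$b-\frac85=\frac{12}5$ and
\begin{align*}
P(\lambda+\tfrac85)&=\lambda^4-\tfrac{68}{5}\lambda^3
-\tfrac{616}{25}\lambda^2-\tfrac{252}{125}\lambda-\tfrac{1504}{625},\\
Q(\lambda+\tfrac85)&=7\lambda^2-\tfrac{228}{5}\lambda-\tfrac{672}{25}.
\end{align*}

\para {\bf Definition} (\cite{Pr07}, \cite{Pr13}).
Let $V$ be a Fano threefold of Picard rank one with operator $L$.
\emph{A weak Landau--Ginzburg model} for $V$ is a Laurent polynomial $f$
on $\TT$ such that a shift of $L$ annihilates $\Phi_f$, and the surface
$\{f=\lambda\}$ is birational to a $K3$ surface for all but finitely
many $\lambda$.

\medskip

The shift is explicit in~\cite{Pr13} and tacit in~\cite{Pr07}. It only
fixes the constant term of $f$: by~\ref{shifts}, any prescribed
normalization of $L$ is matched exactly by a suitable $f+\alpha$.

The second condition has a general reason. The valuation argument in the
next proof is the familiar one showing that the invariant volume form of
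a torus has poles along toric divisors only. Unlike in~\cite{Ba94}, the
polynomial is not required to be nondegenerate.

\para\label{K3} {\bf Proposition.} {\it Suppose that $xyzf$ is a
polynomial of degree at most $4$, and that the origin is an interior
point of the Newton polytope of $f$. Then $\{f=\lambda\}\subset\TT$ is
birational to a $K3$ surface for all but finitely many $\lambda$.}

\medskip

{\bf Proof.} Put
$\Omega=\frac{dx}{x}\wedge\frac{dy}{y}\wedge\frac{dz}{z}$. On $\PP^3$
both $f$ and $\Omega$ have simple poles along the four coordinate
planes. Hence the zero divisor $S$ of $f-\lambda$ is a quartic
containing none of these planes, and the divisor of $\Omega/(f-\lambda)$
is $-S$. The residue $\omega$ of this form generates the dualizing sheaf
$\omega_S$.

Choose a smooth projective compactification $Z$ of $\TT$ that dominates
$\PP^3$ and on which $f$ is a morphism to $\PP^1$. We claim that if
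$\Omega$ has a pole along a prime divisor $E\subset Z$, then so does
$f$. Let $v$ be the order of vanishing along $E$. Monomial changes of
coordinates preserve $\pm\Omega$ and the condition on the origin, so in
proving the claim we may assume that $v(y)=v(z)=0$ and $v(x)=m\ge0$.
Then the pole of $\Omega$ is simple, with residue
$m\,\frac{dy}{y}\wedge\frac{dz}{z}\big|_E$. This residue is nonzero, so
$m>0$ and $y|_E$, $z|_E$ are algebraically independent. Thus $v$
vanishes on all nonzero Laurent polynomials in $y,z$. It follows that
$v(f)=km$, where $k$ is the least exponent of $x$ in $f$. Since the
origin is interior, $k<0$. The claim is proved.

For almost all $\lambda$ the fiber
$\widetilde S=f^{-1}(\lambda)\subset Z$ is smooth and has no component
in $Z\setminus\TT$. Then $S$ is reduced and $\widetilde S\to S$ is a
resolution. By the claim, $\Omega$ is regular near $\widetilde S$, so
$\omega$ is regular on $\widetilde S$. The sections of $\omega_S$ that
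are regular on the normalization form the subsheaf
$\mathfrak c\,\omega_S$, where $\mathfrak c$ is the conductor ideal. The
generator $\omega$ is one of them, so $\mathfrak c=\mathcal O_S$. Hence
$S$ is normal, and therefore irreducible. The regularity of $\omega$ now
says that $S$ has canonical singularities. Its minimal resolution has
trivial canonical class and $h^1(\mathcal O)=h^1(\mathcal O_S)=0$, so it
is a $K3$ surface. \qed

\section{Powers of Bessel functions}

\para Define power series $B_j(s)$, $j\in\ZZ$, by
$$
e^{s(x+1/x)}=\sum_{j\in\ZZ}B_j(s)\,x^j.
$$
So $B_j$ is the modified Bessel function $I_j(2s)$. It is divisible by
$s^{|j|}$, and $B_{-j}=B_j$. Differentiation in $s$ and in $x$ gives
\begin{equation}\label{bessel}
\theta B_j=jB_j+2sB_{j+1}=-jB_j+2sB_{j-1}.
\end{equation}
Let $\sigma=x_1+\ldots+x_d$ and $\bar\sigma=x_1^{-1}+\ldots+x_d^{-1}$.
Expanding $e^{s\sigma}e^{s\bar\sigma}$ in two ways, we get
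\begin{equation}\label{coefficient}
[x_1^{m_1}\cdots x_d^{m_d}]\,\sigma^k\bar\sigma^l
=k!\,l!\,[s^{k+l}]\,B_{m_1}\cdots B_{m_d}
\quad\text{if }\textstyle\sum m_i=k-l.
\end{equation}

For $m_1=\ldots=m_d=0$ this formula is classical. So is the device of
differentiating all products of a given degree in a Bessel function and
its companion; see, for instance,~\cite{BS08}. We use it to connect
neighbouring values of $j$.

\para {\bf Lemma.} {\it Put $A(n,j)=[s^{2n-j}]B_j^3$ and
$C(r,j)=[s^{2r}]B_j^4$. Then
\begin{align}
(n-j)(n-2j)A(n,j)&=3A(n-1,j)+2(n+j+1)A(n,j+1),\label{A+}\\
n(n+j)A(n,j)&=3A(n-1,j)+2(n-2j+1)A(n-1,j-1),\label{A-}
\end{align}
and, for either choice of signs,
\begin{multline}\label{C}
r(r\mp j)(r\mp2j)C(r,j)\\
=(10r\mp12j-6)C(r-1,j)+6(r\pm2j+1)C(r-1,j\pm1).
\end{multline}}

{\bf Proof.} Let $p=B_j$ and $q=sB_{j+1}$. By~\eqref{bessel},
$\theta p=jp+2q$ and $\theta q=-jq+2s^2p$. In degree three the Leibniz
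rule gives
\begin{gather*}
(\theta-3j)p^3=6p^2q,\qquad(\theta-j)(p^2q)=2s^2p^3+4pq^2,\\
s(\theta+3j+3)B_{j+1}^3=6pq^2.
\end{gather*}
Therefore
$$
(\theta-j)(\theta-3j)B_j^3=12s^2B_j^3+4s(\theta+3j+3)B_{j+1}^3.
$$
In degree four it gives
\begin{gather*}
(\theta-4j)p^4=8p^3q,\qquad(\theta-2j)(p^3q)=2s^2p^4+6p^2q^2,\\
\theta(p^2q^2)=4s^2p^3q+4pq^3,\qquad s^2(\theta+4j+4)B_{j+1}^4=8pq^3.
\end{gather*}
Therefore
$$
\theta(\theta-2j)(\theta-4j)B_j^4
=8s^2(5\theta-12j+4)B_j^4+24s^2(\theta+4j+4)B_{j+1}^4.
$$
Write these two identities for $j$ and for $-j$, and take the
coefficients of $s^{2n-j}$ and $s^{2r}$ respectively. \qed

\section{Main theorem}

\para {\bf Theorem} (Przyjalkowski, \cite{Pr07}, Theorem 3.1).
{\it The Laurent polynomials\footnote{Opening the brackets gives the
polynomials of~\cite{Pr07}, where a plus sign is lost at the line break
in $f_{16}$. Factorized forms of $f_{16}$ and $f_{18}$ appear
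in~\cite{Pr13}, and this form of $f_{22}$ appears, in other coordinates,
in~\cite{Fe20}.}
\begin{align*}
f_{16}&=(1+x+y+z)\Bigl(1+\frac1x+\frac1y+\frac1z\Bigr)
+\frac{(1+x+y+z)^2}{xyz},\\
f_{18}&=(x+y+z)\Bigl(\frac1x+\frac1y+\frac1z\Bigr)
+(x+y+z)+\frac{(x+y+z)^2}{xyz},\\
f_{22}&=\Bigl(1+x+z+\frac zy\Bigr)\Bigl(1+\frac1x+\frac1z+\frac yz\Bigr)
+\frac1{xy}
\end{align*}
are weak Landau--Ginzburg models for $V_{16}$, $V_{18}$, and $V_{22}$
respectively.}

\medskip

{\bf Proof.} Each $f_k$ contains the six monomials $x^{\pm1}$,
$y^{\pm1}$, $z^{\pm1}$, and $xyzf_k$ is a polynomial of degree $4$. So
Proposition~\ref{K3} applies. It remains to show that
$L_k\Phi_{f_k}=0$.

In each case we introduce numbers $w_n(j)$, which are zero unless
$0\le j\le n$, and we write
$$
\av{\varphi}_m=\sum_j\varphi(j)w_m(j).
$$
The subscript refers to $w$ only; it does not affect a letter $n$ inside
the brackets. \emph{To sum} a relation \emph{with weight} $\varphi$ is
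to multiply it by $\varphi(j)$, add over $j\ge0$, and reindex the terms
containing $w(j\pm1)$. There will be no boundary terms, since $w(-1)=0$
and $w(j+1)$ always comes with the factor $j+1$. All weights have degree
at most one in $j$, so $\varphi(j\pm1)=\varphi\pm\varphi'$. We take
$n\ge1$. The resulting identities between sums hold trivially for
$n\le0$ as well.

\medskip

\emph{The threefold $V_{16}$.} In homogeneous coordinates
$(x_1:x_2:x_3:x_4)=(x:y:z:1)$ we have
$f_{16}=\sigma\bar\sigma+\sigma^2x_4/(x_1x_2x_3)$. The binomial theorem
and~\eqref{coefficient} give $u_n=\av1_n$, where
$$
w_n(j)=\binom nj(n+j)!\,(n-j)!\,C(n,j)=\frac{n!\,(n+j)!}{j!}\,C(n,j).
$$
The relations~\eqref{C} with $r=n$ become
\begin{align*}
(n-j)(n-2j)w_n(j)&=(n+j)(10n-12j-6)w_{n-1}(j)\\
&\qquad+6(j+1)(n+2j+1)w_{n-1}(j+1),\\
j(n+2j)w_n(j)&=j(10n+12j-6)w_{n-1}(j)\\
&\qquad+6(n+j-1)(n-2j+1)w_{n-1}(j-1).
\end{align*}
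Sum them with weights $\varphi$ and $\psi$. With
$\kappa=6n(n-1)+4(n-3)j$ the results are
\begin{align*}
\av{(n-j)(n-2j)\varphi}_n
&=\av{(\kappa+4n^2)\varphi-6j(n+2j-1)\varphi'}_{n-1},\\
\av{j(n+2j)\psi}_n&=\av{\kappa\psi+6(n+j)(n-2j-1)\psi'}_{n-1}.
\end{align*}
Add these equalities, first for $(\varphi,\psi)=(1,-1)$ and then for
$(\varphi,\psi)=(j,2n-j)$. After division by $n$ and by $3$
respectively, we get
\begin{align*}
4\av j_n&=n(u_n-4u_{n-1}),\\
n^2\av j_n&=4(n-1)^2\av j_{n-1}+2n(n-1)(2n-1)u_{n-1}.
\end{align*}
Substitution of the first line into the second gives
$$
n^3u_n=4(2n-1)(3n^2-3n+1)u_{n-1}-16(n-1)^3u_{n-2}.
$$
This is the equation $L_{16}\Phi_{f_{16}}=0$.

\medskip

\emph{The threefold $V_{18}$.} Here $\sigma=x+y+z$ and
$f_{18}=\sigma\bar\sigma+\sigma+\sigma^2/(xyz)$. The summands are
homogeneous of degrees $0$, $1$, $-1$. So a product of $n$ of them can
have a constant term only if the last two occur the same number $j$ of
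times. By~\eqref{coefficient}, $u_n=\av1_n$, where
$$
w_n(j)=\frac{n!\,(n+j)!}{j!^2}\,A(n,j).
$$
The relations~\eqref{A+} and~\eqref{A-} become
\begin{gather*}
(n-j)(n-2j)w_n(j)=3n(n+j)w_{n-1}(j)+2(j+1)^2w_n(j+1),\\
j^2w_n(j)=3j^2w_{n-1}(j)+2(n+j-1)(n-2j+1)w_{n-1}(j-1).
\end{gather*}
Sum them with weights $\varphi$ and $1$:
\begin{gather*}
\av{n(n-3j)\varphi+2j^2\varphi'}_n=\av{3n(n+j)\varphi}_{n-1},\\
\av{j^2}_n=\av{2n(n-1)-2(n+1)j-j^2}_{n-1}.
\end{gather*}
Add $3n$ times the second equality to the first one with
$\varphi=j+n+2$. Then add $9n-6$ times the second equality to the first
one with $\varphi=3j+n$. In terms of $v_n=\av{j^2-n(n+3)j}_n$ we get
\begin{align*}
2v_n&=9n^3u_{n-1}-n^2(n+2)u_n,\\
n^3u_n&=6v_{n-1}+\bigl(3n^3+6n(n-1)(3n-2)\bigr)u_{n-1}.
\end{align*}
Substitution of the first line into the second gives
$$
n^3u_n=3(2n-1)(3n^2-3n+1)u_{n-1}+27(n-1)^3u_{n-2}.
$$
This is the equation $L_{18}\Phi_{f_{18}}=0$.

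\medskip

\emph{The threefold $V_{22}$.} In homogeneous coordinates
$(x_1:x_2:x_3:x_4)=(x:z:z/y:1)$ we have
$f_{22}=\sigma\bar\sigma+x_3x_4/(x_1x_2)$. Put $g_n=u_n/n!$. The
binomial theorem and~\eqref{coefficient} give $g_n=\av1_n$, where
$$
w_n(j)=\frac{(n-j)!}{j!}\,C(n-j,j).
$$
The relations~\eqref{C} with $r=n-j>0$ become
\begin{align*}
(n-2j)(n-3j)w_n(j)&=(10n-22j-6)w_{n-1}(j)\\
&\qquad+6(j+1)(n+j+1)w_n(j+1),\\
nj(n+j)w_n(j)&=j(10n+2j-6)w_{n-1}(j)\\
&\qquad+6(n-3j+1)w_{n-2}(j-1).
\end{align*}
They hold for $j\ge n$ too, since $w_m(j)=0$ for $3j>m$. Sum them with
weights $\varphi$ and $1$:
\begin{gather}
\av{n(n-11j)\varphi+6j(n+j)\varphi'}_n=\av{(10n-22j-6)\varphi}_{n-1},
\label{first}\\
\av{nj(n+j)}_n=\av{j(10n+2j-6)}_{n-1}+6\av{n-3j-2}_{n-2}.\label{second}
\end{gather}
Put $m_n=\av j_n$ and $v_n=nm_n-2m_{n-1}$. For $\varphi=1$ the
equality~\eqref{first} says that
\begin{equation}\label{v}
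11v_n=n^2g_n-(10n-6)g_{n-1}.
\end{equation}
Add $11$ times~\eqref{second} to~\eqref{first} with $\varphi=j$, and
divide by $6$. This gives
$$
\av{j^2}_n=-n(2n+1)m_n+(20n-12)m_{n-1}-33m_{n-2}+11(n-2)g_{n-2}.
$$
Use this formula to remove $\av{j^2}_n$ and $\av{j^2}_{n-1}$
from~\eqref{second}. We obtain
\begin{align*}
&(11n-6)(n-2)g_{n-2}-22(n-3)g_{n-3}\\
&\qquad=2n^3m_n-(24n^2-28n+8)m_{n-1}+(73n-82)m_{n-2}-66m_{n-3}\\
&\qquad=2n^2v_n-(20n-8)v_{n-1}+33v_{n-2}.
\end{align*}
Substitution of~\eqref{v} gives
\begin{multline*}
n^4g_n=2(2n-1)(5n^2-5n+2)g_{n-1}\\
-8(7n^2-14n+8)g_{n-2}+22(2n-3)g_{n-3}.
\end{multline*}
After multiplication by $(n-1)!$ this is the equation
$L_{22}\Phi_{f_{22}}=0$. \qed

\para {\bf Remark.} By~\ref{shifts} and~\ref{operators}, Golyshev's
operator for $V_{22}$ annihilates the constant terms series of
$f_{22}-\frac85$. The unshifted Gromov--Witten series have no linear
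term, so they are the constant terms series of $f_{16}-4$, $f_{18}-3$,
and $f_{22}-4$.

\end{document}
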